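\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\cO}{\mathcal{O}}
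\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}

\title{Krull dimension is not monotone under derived embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the derived category of any projective space embeds into the category of perfect complexes on a projective scheme of dimension three, and that three is optimal.
Over an algebraically closed field, the target can instead be chosen to be a normal projective variety whose dimension is an absolute constant.
Both embeddings exist for every proper enhanced triangulated category with a full exceptional collection.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

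Lank recently proved that Fourier--Mukai partners which are proper over a field have the same Krull dimension, whatever their singularities \cite{Lank:dim}.
For smooth varieties, this equality follows from a stronger principle: the derived category of a variety never fits inside that of a variety of smaller dimension.
This principle is what allows dimension to serve as a measure of the size of a semiorthogonal component.
One would like to know whether it also survives arbitrary singularities.

\begin{question}\label{q:main}
Let $X$ and $Y$ be projective schemes over a field.
Suppose an integral transform $\Phi_E\colon \Db(X)\to\Db(Y)$ is fully faithful and preserves perfect complexes.
Is $\dim X\leq\dim Y$?
Is $\dim X$ at least bounded in terms of $\dim Y$?
\end{question}

We show that both answers are negative, even when $X$ is a projective space and $Y$ is a normal variety.

\subsection{Background}

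Olander proved the inequality for smooth proper varieties \cite{Olander}.
His proof uses the countable Rouquier dimension, a notion due to Pirozhkov.
Peng treated smooth proper tame stacks \cite[Theorem 1.3]{Peng}.
Dutta, Lank, and Manali Rahul answered Question~\ref{q:main} affirmatively for complex varieties with rational singularities, and more generally for birational derived splinters \cite[Proposition 4.4]{DLM}.

The proof in \cite{Lank:dim} is of a different nature.
It transports Serre duality along the functor, and this requires essential surjectivity.
Thus, none of these arguments covers embeddings into schemes with arbitrary singularities.

In the opposite direction, Orlov showed that every proper enhanced triangulated category with a full exceptional collection embeds into the derived category of a smooth projective variety \cite[Theorem 5.8]{Orlov:gluing}.
By Olander's theorem, the dimension of that variety cannot be bounded independently of the category.

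\subsection{Results}

Fix a field $k$.
An \emph{embedding} is a fully faithful $k$-linear exact functor which lifts to dg enhancements.
A triangulated category is \emph{proper} if $\bigoplus_i\Hom(A,B[i])$ is finite-dimensional for all objects $A$ and $B$.

\begin{theorem}\label{thm:main}
Let $\cT$ be a proper enhanced triangulated category over $k$ with a full exceptional collection.
\begin{enumerate}
\item There exist a connected projective $k$-scheme $Y$ of dimension three and an embedding $\cT\to\Perf(Y)$.
\item If $k$ is algebraically closed, there exist a normal projective variety $Y$ of dimension $54$ and an embedding $\cT\to\Perf(Y)$.
\end{enumerate}
In both cases, the image is admissible in $\Perf(Y)$.
\end{theorem}

\begin{proof}
Part (1) combines Lemma~\ref{lem:reduction} with Theorem~\ref{thm:threefold}.
Part (2) follows from (1) and Theorem~\ref{thm:normal} below.
An exceptional collection in a proper triangulated category generates an admissible subcategory \cite{Bondal}.
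\end{proof}

The passage to normal varieties is a general fact, unrelated to exceptional collections.
We prove it in \S\ref{sec:normal}.

\begin{theorem}\label{thm:normal}
Let $Y$ be a projective scheme of dimension $d\geq0$ over an algebraically closed field.
Then $\Perf(Y)$ embeds into $\Perf(Y')$ for some normal projective variety $Y'$ of dimension $9d+27$.
\end{theorem}

These theorems settle Question~\ref{q:main}.

\begin{corollary}\label{cor:projective}
Let $X$ be a smooth projective variety such that $\Db(X)$ has a full exceptional collection, e.g.\ $X=\PP^n_k$.
Then there exist a projective $k$-scheme $Y$ of dimension three and $E\in\Perf(X\times Y)$ such that $\Phi_E\colon\Db(X)\to\Db(Y)$ is fully faithful with image in $\Perf(Y)$.
If $k$ is algebraically closed, $Y$ may instead be chosen to be a normal projective variety of dimension $54$.

Moreover, for every $n\geq3$, the least dimension of a proper $k$-scheme $Y$ such that $\Db(\PP^n_k)$ embeds into $\Perf(Y)$ is three.
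\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\cT=\Db(X)$.
By \cite[Theorem 8.9]{Toen}, the embedding is an integral transform.
Its kernel is the image of $\cO_\Delta$ under the induced functor $\Perf(X\times X)\to\Perf(X\times Y)$, and so it is perfect.
The lower bound is Proposition~\ref{prop:optimal}.
\end{proof}

\begin{corollary}\label{cor:algebras}
Over an algebraically closed field, every finite-dimensional dg algebra is quasi-isomorphic to the derived endomorphism algebra of a perfect complex on a projective scheme of dimension three, and of one on a normal projective variety of dimension $54$.
\end{corollary}

\begin{proof}
By \cite[Theorem 3.3]{Orlov:dg}, it is the derived endomorphism algebra of a perfect complex on a smooth projective scheme with a full semi-exceptional collection.
Over an algebraically closed field, such a collection refines to a full exceptional one.
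Hence, Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Comparisons}

We know of no earlier example in which an embedding as in Question~\ref{q:main} lowers dimension.
The closest results are the following.
\begin{itemize}
\item For $X=\PP^n_{\mathbb{C}}$ with $n>54$, the functors of Corollary~\ref{cor:projective} satisfy every hypothesis of \cite[Proposition 4.4]{DLM} except the one on the singularities of the target.
So rational singularities cannot be weakened to normal singularities there.
\item Dimension and Cohen--Macaulayness \cite{Lank:dim}, as well as being a local complete intersection \cite{Lank:lci}, are preserved by Fourier--Mukai equivalences.
For dimension, our results show that essential surjectivity cannot be removed, even at the cost of replacing equality by an arbitrary bound.
\item The realizations in \cite{Orlov:gluing,Orlov:dg} have smooth targets of unbounded dimension.
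Theorem~\ref{thm:main} and Corollary~\ref{cor:algebras} give up smoothness and obtain the best possible uniform bound.
\item In characteristic zero, $\Perf(Y)$ embeds into the derived category of a smooth projective scheme for every proper $Y$; see \cite{KL} and \cite{Orlov:gluing}.
Theorem~\ref{thm:normal} gives a normal target in every characteristic, with dimension linear in $\dim Y$.
By Corollary~\ref{cor:projective} and \cite{Olander}, no bound in terms of $\dim Y$ exists for smooth targets.
\item Belmans and Raedschelders used the rank of the antisymmetrized Euler form to obstruct embeddings into smooth surfaces \cite{BR}.
Our lower bound extends their argument to arbitrary proper schemes of dimension at most two.
\end{itemize}
The number $54$ is an artifact of the proof, and we do not claim that it is optimal.
We also leave Question~\ref{q:main} open for Gorenstein targets.

\subsection{Methodology}

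\subsubsection{Key step}

A $d$-dimensional projective scheme with ample line bundle $L$ cannot carry a copy of the Beilinson collection $\cO,\dots,\cO(n)$ consisting of powers of $L$ when $n>d$, because the Hilbert polynomial would have too many roots.
We therefore realize a larger collection, whose morphisms are easier to prescribe.

Given a directed category $\cA$ with objects $0,\dots,n$, we insert a new object between each pair of consecutive objects and freely adjoin a path through all $2n+1$ objects.
The result $\widetilde{\cA}$ has two useful properties.
First, $\Perf(\cA)$ embeds into $\Perf(\widetilde{\cA})$.
Second, all morphism spaces of $\widetilde{\cA}$ lie in one \emph{commutative} algebra $R=\bigoplus_S R_S$, graded by subsets $S\subseteq\{1,\dots,n\}$.
Whether $R_S$ occurs in $\widetilde{\cA}(p,q)$ depends only on $\min S$ and $\max S$.
So only two inequalities have to be detected by cohomology, however large $n$ is.

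\subsubsection{Argument overview}

In \S\ref{sec:threefold}, a chain of curves detects one inequality and a chain of ruled surfaces detects the other.
This yields a reduced threefold $B$ with line bundles $L_p$ and ideal sheaves $M_S$.
In \S\ref{sec:thickening}, we show that the $L_p$ realize $\widetilde{\cA}$ on the thickening
\[
Y=\Spec_B\Bigl(\bigoplus_S R_S\otimes M_S\Bigr).
\]

For Theorem~\ref{thm:normal}, we place $Y$ in a variety of slightly larger dimension and deform to the normal cone.
After cutting the cone by a system of parameters, finitely many positive weights remain, but their number is not controlled by $\dim Y$.
We remove all of them at once by twisting with a $\mathbb{Q}$-divisor of small negative degree on a projective space.
A sequence of blow-ups then turns the resulting Koszul complex into an embedding.
One application of this procedure gives an integral target, and a second gives a normal one.

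\section{Preliminaries}

\subsection{Notation}

Products and unadorned tensor products of vector spaces are over $k$.
A \textbf{variety} is an integral separated $k$-scheme of finite type.
Pullbacks and restrictions of perfect complexes are derived.
A coherent sheaf $M$ on a proper $k$-scheme is \textbf{cohomologically trivial} if $\RG(M)=0$.
We write $\RG(M)=k$ if the cohomology of $M$ is one-dimensional and concentrated in degree zero.
Given line bundles $L_0,\dots,L_N$, we set $L_{pq}:=L_q\otimes L_p^{-1}$, and similarly for other letters.
We glue schemes, and line bundles on them, along closed subschemes as in \cite{Ferrand}.

\subsection{Directed categories}

A \textbf{directed category} is a $k$-linear category $\cA$ with objects $0,\dots,n$, where $n\geq1$, such that all $\cA(i,j)$ are finite-dimensional, $\cA(i,i)=k$, and $\cA(i,j)=0$ for $i>j$.
We write $\Perf(\cA)$ for the category of perfect complexes of right $\cA$-modules.

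Suppose $L_0,\dots,L_n$ are perfect complexes on a scheme $Y$ with $\Hom(L_i,L_j[l])=0$ for $l\neq0$, and that they span a full subcategory isomorphic to $\cA$.
Then there is an embedding $\Perf(\cA)\to\Perf(Y)$ sending $\cA(-,j)$ to $L_j$.
It is an equivalence if the $L_j$ generate $\Perf(Y)$.
See \cite{Keller}.

\begin{lemma}\label{lem:reduction}
Every proper enhanced triangulated category $\cT$ with a full exceptional collection embeds into $\Perf(\cA)$ for some directed category $\cA$.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.8]{Orlov:gluing}, $\cT$ embeds into $\Perf(X)$, where $X$ is a tower of projective bundles over $\Spec(k)$.
Replacing $X$ by $X\times\PP^1$, we may assume $\dim X>0$.
It suffices to recall why $X$ has a full strong exceptional collection of line bundles.

Suppose $(N_i)$ is such a collection on one stage $X'$ of the tower.
Let $\pi\colon\PP(W)\to X'$ be the next stage, with $\pi_*\cO(1)=W$.
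By \cite{Orlov:bundles}, the line bundles $\pi^*N_i\otimes\cO(a)$ with $0\leq a<\rk W$ form a full exceptional collection.
After twisting $W$ by a high power of an ample line bundle, the finitely many sheaves $N_j\otimes N_i^{-1}\otimes\operatorname{Sym}^aW$ with $0<a<\rk W$ have no higher cohomology.
The collection is then strong.
\end{proof}

\subsection{Blow-ups}

The next lemma is a special case of the blow-up formula of Orlov and Thomason \cite{Orlov:bundles,Thomason}.

\begin{lemma}\label{lem:blowup}
Let $T$ be a quasi-projective variety and $D\subseteq T$ an effective Cartier divisor.
Let $T^+$ be the blow-up of $T\times\mathbb{A}^1$ along $D\times\{0\}$, with projection $q\colon T^+\to T$.
Denote by $j\colon E\to T^+$ the exceptional divisor and by $p\colon E\to D$ its projection.
\begin{enumerate}
\item $T^+$ is a quasi-projective variety of dimension $\dim T+1$, and $q$ is flat.
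If $T$ is normal, so is $T^+$.
\item $\Theta:=j_*p^*$ is an embedding $\Perf(D)\to\Perf(T^+)$.
Moreover, $\Theta(P\Lotimes G|_D)\cong\Theta(P)\Lotimes q^*G$ naturally in $P\in\Perf(D)$ and $G\in\Perf(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally, write $T=\Spec(A)$, let $f$ be an equation of $D$, and let $w$ be the coordinate on $\mathbb{A}^1$.
The two charts of $T^+$ have coordinate rings $A[w/f]$ and $A[w,y]$, where $y=f/w$.
Both are free $A$-modules.
The first is a polynomial ring, and the second equals $A[w^{\pm1}]\cap A[y^{\pm1}]$.
This gives (1).

Since $E$ is a Cartier divisor, $j_*$ preserves perfect complexes.
For $P\in\Perf(D)$, there is a distinguished triangle
\[
p^*P\otimes\cO_E(-E)[1]\to j^*j_*p^*P\to p^*P.
\]
The morphism $p$ is a $\PP^1$-bundle, and $\cO_E(E)$ has degree $-1$ on its fibers.
Hence, $\mathbf{R}p_*\cO_E=\cO_D$ and $\mathbf{R}p_*\cO_E(E)=0$.
By adjunction, $\Theta$ is fully faithful.
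The last assertion is the projection formula.
\end{proof}

\section{Adjoining a free path}\label{sec:path}

Fix a directed category $\cA$ with objects $0,\dots,n$.
A \textbf{run} of a subset $S\subseteq\{1,\dots,n\}$ is a maximal nonempty interval $\{i+1,\dots,j\}$ contained in $S$.
Set
\[
R_S:=\bigotimes_{\{i+1,\dots,j\}\text{ a run of }S}\cA(i,j),
\qquad
R:=\bigoplus_{S\subseteq\{1,\dots,n\}}R_S,
\]
where $R_\varnothing=k$.
We define a product on $R$.
If $S\cap S'\neq\varnothing$, then $R_S\cdot R_{S'}=0$.
Otherwise, each run of $S\cup S'$ is a concatenation of runs of $S$ and $S'$.
Composing the corresponding morphisms of $\cA$, in the order of the runs, gives a map $R_S\otimes R_{S'}\to R_{S\cup S'}$.
This rule is symmetric in the two factors, and it is associative because composition is.
Thus, $R$ is a commutative $k$-algebra.

For integers $0\leq p\leq q\leq 2n$, let $\Omega(p,q)$ be the set of subsets $S$ such that
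\[
p\leq 2i-2\quad\text{and}\quad 2i\leq q\qquad\text{for all }i\in S.
\]
In particular, $\varnothing\in\Omega(p,q)$.

\begin{definition}
Let $\widetilde{\cA}$ be the directed category with objects $0,\dots,2n$, with morphisms
\[
\widetilde{\cA}(p,q):=\bigoplus_{S\in\Omega(p,q)}R_S\qquad(p\leq q),
\]
and with composition given by multiplication in $R$.
\end{definition}

The following lemma says that the odd objects generate a stratifying ideal in the sense of \cite{CPS}.

\begin{lemma}\label{lem:free}
There is an embedding $\Perf(\cA)\to\Perf(\widetilde{\cA})$.
\end{lemma}

\begin{proof}
Consider the projections
\[
\widetilde{\cA}(2i,2j)\to R_{\{i+1,\dots,j\}}=\cA(i,j).
\]
A composite through an odd object $2l-1$ involves only subsets which omit $l$.
It follows that these projections are compatible with composition, and that $\cA$ is a quotient of $\widetilde{\cA}$ in which the odd objects become zero.
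So every $\cA$-module is an $\widetilde{\cA}$-module vanishing on odd objects.

Put $P_q=\widetilde{\cA}(-,q)$ and $Q_j=\cA(-,j)$.
For $1\leq i\leq j$, we have $\cA(i,j)=R_{\{i+1,\dots,j\}}\subseteq\widetilde{\cA}(2i-1,2j)$.
We claim that composition gives an exact sequence
\begin{equation}\label{eq:resolution}
0\to\bigoplus_{i=1}^{j}\cA(i,j)\otimes P_{2i-1}\to P_{2j}\to Q_j\to0.
\end{equation}
Evaluate at an object $p\leq 2j$, and pick $S\in\Omega(p,2j)$.
Let $i\leq j$ be minimal with $\{i+1,\dots,j\}\subseteq S$.
Then $p\leq2i$.
If $p=2i$, then $S=\{i+1,\dots,j\}$ and $R_S=Q_j(p)$.
If $p<2i$, then $i\geq1$ and
\[
S=S'\sqcup\{i+1,\dots,j\}\quad\text{with}\quad S'\in\Omega(p,2i-1).
\]
As $i\notin S$, multiplication $\cA(i,j)\otimes R_{S'}\to R_S$ is bijective.
Each pair $(i,S')$ with $p\leq 2i-1$ and $S'\in\Omega(p,2i-1)$ arises from exactly one $S$.
The claim follows.

By \eqref{eq:resolution}, each $Q_j$ is perfect over $\widetilde{\cA}$.
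Since $\RHom(P_{2i-1},Q_l)=0$, we get
\[
\RHom_{\widetilde{\cA}}(Q_j,Q_l)\cong\RHom_{\widetilde{\cA}}(P_{2j},Q_l)=\cA(j,l).
\]
Hence, restriction of scalars is fully faithful on the generators $Q_j$ of $\Perf(\cA)$, and so on all of $\Perf(\cA)$.
\end{proof}

\section{A reduced threefold}\label{sec:threefold}

Fix $N\geq1$.
In this section, $p,q,r,u,v,c$ range over $\{0,\dots,N\}$.
Our goal is the following statement.

\begin{proposition}\label{prop:base}
There exist a connected reduced projective $k$-scheme $B$ of dimension three, line bundles $L_0,\dots,L_N$ on $B$, and coherent ideals $M_{a,b}\subseteq\cO_B$ for $0\leq a<b\leq N$ with the following properties.
\begin{enumerate}
\item If $p>q$, then $\RG(L_{pq})=0$.
If $p\leq q$, then $\RG(L_{pq})=k$, with generators $s_{pq}$ satisfying $s_{pp}=1$ and $s_{qr}s_{pq}=s_{pr}$.
\item If $p\leq a$ and $b\leq q$, then $\RG(M_{a,b}\otimes L_{pq})\to\RG(L_{pq})$ is an isomorphism.
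Otherwise, $\RG(M_{a,b}\otimes L_{pq})=0$.
\item $M_{a,b}\cdot M_{a',b'}\subseteq M_{\min(a,a'),\,\max(b,b')}$.
\end{enumerate}
\end{proposition}

The scheme $B$ will be the union of a product $C\times F$ and a smooth threefold $Z$, meeting at one point.

\subsection{A chain of curves}

Let $C=C_0\cup\dots\cup C_N$ be a chain of projective lines.
Each $C_c$ has marked points $0_c$ and $\infty_c$, and $\infty_{c-1}$ is glued to $0_c$.

\begin{lemma}\label{lem:chain}
Let $L$ be a line bundle on $C$ of degree $\delta_{cu}-\delta_{cv}$ on $C_c$.
If $u\leq v$, then $L(-0_0)$ is cohomologically trivial.
If $u\geq v$, then $L(-\infty_N)$ is cohomologically trivial.
\end{lemma}

\begin{proof}
By symmetry, we may assume $u\leq v$.
An ordering of the components induces a filtration of $L(-0_0)$.
Its graded pieces are the restrictions to the components, each twisted down by the nodes shared with earlier components.
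If $u=v$, use the order $C_0,\dots,C_N$.
If $u<v$, use the order
\[
C_0,\dots,C_{u-1},\quad C_v,\dots,C_N,\quad C_{v-1},\dots,C_{u+1},\quad C_u.
\]
In both cases, every graded piece is $\cO_{\PP^1}(-1)$.
\end{proof}

Let $\lambda_v$ be the line bundle of degree $-1$ on $C_v$ and degree zero on the other components.
For $0\leq a<N$, let $I_a\subseteq\cO_C$ be the ideal of $C_{a+1}\cup\dots\cup C_N$.

\begin{lemma}\label{lem:curve}
\begin{enumerate}
\item $\RG(\lambda_{pq})=k$.
A generator is nonzero at $0_0$ if $p\leq q$, and at $\infty_N$ if $p\geq q$.
\item Assume $q>a$.
Then $\RG(I_a\otimes\lambda_{pq})$ is $k$ if $p\leq a$, and zero if $p>a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Lemma~\ref{lem:chain} with $(u,v)=(p,q)$.
The sheaf $I_a$ has a filtration with graded pieces $\cO_{C_c}(-\infty_c)$ for $c\leq a$.
As $q>a$, tensoring with $\lambda_{pq}$ gives $\cO_{\PP^1}$ if $c=p$, and $\cO_{\PP^1}(-1)$ otherwise.
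This proves (2).
\end{proof}

\subsection{A chain of surfaces}

Let $\mathbb{F}$ be the blow-up of $\PP^2_k$ at a rational point.
Write $h$ for the class of a line and $\epsilon$ for the exceptional curve.
The ruling $\mathbb{F}\to\PP^1$ has fiber class $h-\epsilon$.
It has two disjoint sections, namely $\epsilon$ and a line $\ell$ missing the center.

Take copies $F_0,\dots,F_N$ of $\mathbb{F}$.
Glue $\epsilon_{c-1}\subseteq F_{c-1}$ to $\ell_c\subseteq F_c$ over $\PP^1$, and call the result $F$.
Then $F\to\PP^1$ is a locally trivial fibration with fiber $C$, in which $\ell_c$ and $\epsilon_c$ correspond to $0_c$ and $\infty_c$.

Define line bundles $\mu_v$ on $F$ by
\[
\mu_v|_{F_c}=
\begin{cases}
\cO & v<c,\\
\cO(h) & v=c,\\
\cO(h-\epsilon) & v>c.
\end{cases}
\]
These glue.
Indeed, the degrees on $\epsilon_{c-1}$ and on $\ell_c$ are both $0$ if $v<c$, and both $1$ if $v\geq c$.
The product of all $\mu_v$ is ample relative to $\PP^1$, so $F$ is projective.
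For $1\leq b\leq N$, let $J_b\subseteq\cO_F$ be the ideal of $F_0\cup\dots\cup F_{b-1}$.

\begin{lemma}\label{lem:surface}
\begin{enumerate}
\item $\RG(\mu_{pq})=k$.
A generator is nowhere zero on $\epsilon_N$ if $p\leq q$, and nowhere zero on $\ell_0$ if $p\geq q$.
\item If $q<b$ or $q\leq p$, then $\RG(J_b\otimes\mu_{pq})=0$.
If $p<b\leq q$, then $\RG(J_b\otimes\mu_{pq})=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} with $(u,v)=(q,p)$ to the fibers of $F\to\PP^1$.
It shows that restriction to $\epsilon_N$ if $p\leq q$, and to $\ell_0$ if $p\geq q$, is an isomorphism on the cohomology of $\mu_{pq}$.
All $\mu_v$ have degree $0$ on $\epsilon_N$ and degree $1$ on $\ell_0$.
Hence, $\mu_{pq}$ is trivial on both curves, and (1) follows.

The sheaf $J_b$ has a filtration with graded pieces $\cO_{F_c}(-\ell_c)\cong\cO_{\mathbb{F}}(-h)$ for $c\geq b$.
Tensor such a piece with $\mu_{pq}$.
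If $p=q$ or $c\notin\{p,q\}$, the result has degree $-1$ on the fibers of the ruling, and so it is cohomologically trivial.
The other cases are as follows:
\[
\begin{array}{c|cccc}
 & p<q=c & c=q<p & q<p=c & c=p<q\\ \hline
\text{sheaf} & \cO & \cO(\epsilon-h) & \cO(-2h) & \cO(-h-\epsilon)\\
\RG & k & 0 & 0 & k[-1]
\end{array}
\]
A nonzero contribution requires $q\geq b$ and $q>p$.
If $p<b\leq q$, only $c=q$ contributes.
This proves (2).
\end{proof}

\subsection{An iterated blow-up}

\begin{lemma}\label{lem:cap}
There exist a smooth projective threefold $Z$, a point $z\in Z(k)$, and line bundles $\kappa_0,\dots,\kappa_N$ on $Z$ with the following property.
If $p>q$, then $\RG(\kappa_{pq})=0$.
If $p\leq q$, then $\RG(\kappa_{pq})=k$, and a generator is nonzero at $z$.
\end{lemma}

\begin{proof}
Set $Z_0=\mathbb{F}\times\PP^1$.
Inductively, the strict transform of $\mathbb{F}\times\{0\}$ in $Z_v$ is isomorphic to $\mathbb{F}$.
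Let $\sigma_v\subseteq Z_v$ be the copy of $\epsilon$ on this surface, and let $Z_{v+1}\to Z_v$ be the blow-up along $\sigma_v$.
Write $E_v$ for its exceptional divisor, and also for the total transform of this divisor on later stages.
The restriction of $E_v$ to the strict transform of $\mathbb{F}\times\{0\}$ is $\epsilon$.
Hence,
\begin{equation}\label{eq:degree}
E_p\cdot\sigma_q=\epsilon^2=-1\qquad(p<q).
\end{equation}
Put $Z=Z_{N+1}$ and $\kappa_v=\cO(-E_v)$.
Choose a rational point $z$ over $\mathbb{F}\times\{\infty\}$.

We have $\kappa_{pq}=\cO(E_p-E_q)$ and $\RG(\cO_{Z_v})=k$.
The derived pushforwards of $\cO(E_v)$, $\cO$, and $\cO(-E_v)$ along $Z_{v+1}\to Z_v$ are $\cO$, $\cO$, and the ideal $\mathcal{I}_{\sigma_v}$, respectively.
If $p>q$, it follows that $\RG(\kappa_{pq})=\RG(Z_q,\mathcal{I}_{\sigma_q})$.
This vanishes because $\sigma_q\cong\PP^1$.
If $p<q$, then \eqref{eq:degree} gives
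\[
\RG(\kappa_{pq})=\RG(Z_q,\mathcal{I}_{\sigma_q}\otimes\cO(E_p))=\RG(Z_q,\cO(E_p))=k.
\]
The generator is the canonical section of $\cO(E_p)$, which is nonzero at $z$.
The case $p=q$ is clear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
Choose rational points
\[
o\in\{0_0\}\times\epsilon_N,\qquad w\in\{\infty_N\}\times\ell_0
\]
of $C\times F$.
Let $B$ be obtained from $C\times F$ and $Z$ by identifying $w$ with $z$.
Let $L_v$ be obtained by gluing $\lambda_v\boxtimes\mu_v$ and $\kappa_v$.
Gluing two ample line bundles in the same way shows that $B$ is projective.

There is a distinguished triangle
\[
\RG(B,L_{pq})\to\RG(C\times F,\lambda_{pq}\boxtimes\mu_{pq})\oplus\RG(Z,\kappa_{pq})\to L_{pq}|_w.
\]
If $p>q$, the first summand maps isomorphically onto $L_{pq}|_w$ by Lemmas~\ref{lem:curve} and~\ref{lem:surface}, and the second vanishes by Lemma~\ref{lem:cap}.
Hence, $\RG(B,L_{pq})=0$.
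If $p\leq q$, the second summand maps isomorphically onto $L_{pq}|_w$.
Hence, $\RG(B,L_{pq})$ is isomorphic to the first summand, and evaluation at $o$ identifies it with $L_{pq}|_o$.
Trivialize each $L_v$ at $o$, and let $s_{pq}$ be the section with value $1$ there.
This proves (1).

Set $M_{a,b}=I_a\boxtimes J_b$.
This ideal of $\cO_{C\times F}$ is zero near $w$, so it is also an ideal of $\cO_B$.
Since $I_a$ increases with $a$ and $J_b$ decreases with $b$, we obtain (3).

By the K\"unneth form of $M_{a,b}$,
\[
\RG(M_{a,b}\otimes L_{pq})=\RG(I_a\otimes\lambda_{pq})\otimes\RG(J_b\otimes\mu_{pq}).
\]
If $q<b$, the second factor vanishes.
If $q\geq b$ and $p>a$, the first factor vanishes, because $q>a$.
If $q\geq b$ and $p\leq a$, both factors are $k$.
In that case, the map to $\RG(L_{pq})=k$ is injective on $H^0$, and so it is an isomorphism.
This proves (2).
\end{proof}

\section{Thickenings}\label{sec:thickening}

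\begin{theorem}\label{thm:threefold}
For every directed category $\cA$, there exist a connected projective $k$-scheme $Y$ of dimension three and an embedding $\Perf(\cA)\to\Perf(Y)$.
\end{theorem}

\begin{proof}
Use the notation of \S\ref{sec:path}, and apply Proposition~\ref{prop:base} with $N=2n$.
Put $M_\varnothing=\cO_B$ and
\[
M_S:=M_{2\min S-2,\;2\max S}\qquad(S\neq\varnothing).
\]
By Proposition~\ref{prop:base}(3), $M_SM_{S'}\subseteq M_{S\cup S'}$.
Therefore,
\[
\mathcal{R}:=\bigoplus_S R_S\otimes M_S\subseteq R\otimes\cO_B
\]
is a coherent commutative $\cO_B$-subalgebra.
Let $\pi\colon Y=\Spec_B(\mathcal{R})\to B$ be the associated finite morphism.
The summands with $S\neq\varnothing$ form a nilpotent ideal.
Hence, $Y_{\mathrm{red}}\cong B$, and $Y$ is connected and projective of dimension three.

We have
\[
\RHom_Y(\pi^*L_p,\pi^*L_q)=\bigoplus_S R_S\otimes\RG(B,M_S\otimes L_{pq}).
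\]
By Proposition~\ref{prop:base}, this is zero for $p>q$.
For $p\leq q$, it is concentrated in degree zero and equals
\[
\bigoplus_{S\in\Omega(p,q)}R_S\otimes s_{pq}=\widetilde{\cA}(p,q)\otimes s_{pq}.
\]
Since $s_{qr}s_{pq}=s_{pr}$, composition is multiplication in $R$.
So the line bundles $\pi^*L_p$ span a copy of $\widetilde{\cA}$ and have no higher extensions.
This yields an embedding $\Perf(\widetilde{\cA})\to\Perf(Y)$.
Compose it with the embedding of Lemma~\ref{lem:free}.
\end{proof}

\begin{example}
By \cite{Beilinson}, $\Db(\PP^n_k)\cong\Perf(\cA)$ with $\cA(i,j)=H^0(\PP^n_k,\cO(j-i))$ for $0\leq i\leq j\leq n$.
By \eqref{eq:resolution}, the embedding sends $\cO(j)$ to the complex of vector bundles
\[
\bigoplus_{i=1}^{j}H^0(\PP^n_k,\cO(j-i))\otimes\pi^*L_{2i-1}\longrightarrow\pi^*L_{2j}
\]
in degrees $-1$ and $0$.
The $n$-th power of the nilradical of $\cO_Y$ is nonzero, and its $(n+1)$-st power is zero.
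Thus, the dimension of $\PP^n_k$ reappears on $Y$ as an order of nilpotence.
\end{example}

We now show that dimension three cannot be improved.
For smooth surfaces, the obstruction below is due to \cite{BR}.

\begin{proposition}\label{prop:optimal}
Let $Y$ be a proper $k$-scheme with $\dim Y\leq2$, and let $n\geq3$.
There is no fully faithful $k$-linear exact functor $\Db(\PP^n_k)\to\Perf(Y)$.
\end{proposition}

\begin{proof}
Suppose there is one, and let $E_0,\dots,E_3$ be the images of $\cO,\dots,\cO(3)$.
We use only the dimensions of the spaces $\Hom(E_i,E_j[l])$.
So we may extend scalars and assume $k$ is algebraically closed.
The $E_i$ are indecomposable and $\Hom(E_i,E_{i+1})\neq0$.
Hence, they are supported on a single connected component, and we may assume $Y$ is connected.
Every perfect complex on $Y$ then has a well-defined rank.

The group $K_0(\operatorname{coh}Y)$ is generated by classes $[\mathbf{R}f_*\cO_V]$, where $f\colon V\to Y$ is a morphism from a smooth projective variety of dimension at most two.
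This follows by induction on the dimension of supports, using Chow's lemma and resolution of singularities for surfaces.
Write $[\cO_Y]=\sum_Vm_V[\mathbf{R}f_*\cO_V]$.
The projection formula gives
\[
\chi_Y(P,P')=\sum_Vm_V\,\chi_V(f^*P,f^*P')\qquad(P,P'\in\Perf(Y)).
\]
By Riemann--Roch, the antisymmetrization of $\chi_V$ is $\rk\wedge\,\delta_V$.
Here $\delta_V$ is $-K_V\cdot c_1$ on a surface, $2\deg$ on a curve, and zero on a point.
Pullback preserves rank.
Consequently, there is a function $\delta$ such that
\[
\chi_Y(P,P')-\chi_Y(P',P)=\rk(P)\,\delta(P')-\rk(P')\,\delta(P).
\]
So the skew-symmetric matrix with entries $\chi(E_i,E_j)-\chi(E_j,E_i)$ has rank at most two.

For $i<j$, its entries are $h_{j-i}$, where $h_l=\binom{n+l}{l}$.
Its Pfaffian is
\[
h_1^2-h_2^2+h_1h_3=\frac{(n+1)^2\bigl(13-(n+1)^2\bigr)}{12}\neq0.
\]
Thus, its rank is four, which is a contradiction.
\end{proof}

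\section{Normal varieties}\label{sec:normal}

In this section, $k$ is algebraically closed.
The notation is independent of \S\S\ref{sec:path}--\ref{sec:thickening}.

\begin{definition}
A \textbf{filtration} on a projective variety $V$ is a sequence of nonzero coherent ideals
\[
\cO_V=I_0\supsetneq I_1\supseteq I_2\supseteq\cdots
\]
such that $I_iI_j\subseteq I_{i+j}$ and $\bigoplus_jI_j$ is an $\cO_V$-algebra of finite type.
It is \textbf{valuative} if $V$ is normal and there are finitely many valuations $\nu\colon k(V)^\times\to\mathbb{Z}$, trivial on $k$, such that on every affine open $\Spec(A)\subseteq V$,
\[
I_j=\{g\in A:\nu(g)\geq j\text{ for each of the given }\nu\text{ with center in }\Spec(A)\}.
\]
The valuations need not be surjective.
\end{definition}

Until the end of Proposition~\ref{prop:filtration}, fix a projective variety $V$ of dimension $r$ with a filtration.
Let $Y\subseteq V$ be the closed subscheme defined by $I_1$.
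Put $G_j=I_j/I_{j+1}$ and $G=\bigoplus_{j\geq0}G_j$.
This is a graded $\cO_Y$-algebra of finite type with $G_0=\cO_Y$.

Given a line bundle $L$ on $V$ and sections $F_1,\dots,F_r\in H^0(I_m\otimes L)$, let $K(F)$ be their Koszul complex on $G$.
It is graded.
Its part $K(F)_j$ of weight $j$ has the term
\[
\textstyle\bigwedge^p(k^r)\otimes G_{j-pm}\otimes L^{-p}
\]
in cohomological degree $-p$.
In particular, $K(F)_0=\cO_Y$ if $m\geq1$.

\begin{lemma}\label{lem:koszul}
There exist $m\geq2$, a line bundle $L$, and nonzero sections $F_1,\dots,F_r\in H^0(I_m\otimes L)$ such that $K(F)_j$ is exact for $j>(r+1)m$, and $I_{j+m}=I_jI_m$ for $j\gg0$.
\end{lemma}

\begin{proof}
Choose $m_0\geq1$ such that $I_{jm_0}=I_{m_0}^j$ for all $j$.
Then $\Proj(\bigoplus_jI_j)$ is the blow-up of $V$ along $I_{m_0}$, a variety of dimension $r$.
Its closed subscheme $\Proj(G)$ lies over $Y$, so it has dimension less than $r$.
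Choose a line bundle $L_0$ such that $I_{m_0}\otimes L_0$ is globally generated.
Then $r$ general sections $f_1,\dots,f_r$ of this sheaf have no common zero on $\Proj(G)$.
Hence, $G/(f_1,\dots,f_r)$ vanishes in large weights.
The cohomology of $K(f)$ is finite over this algebra.
So there is an integer $j_0$ such that $K(f)_j$ is exact for $j>j_0$.

Choose $a$ such that $m:=am_0\geq\max(j_0,2)$.
Put $F_i=f_i^a$ and $L=L_0^a$.
By the octahedral axiom, $K(F)$ is an iterated extension of copies of $K(f)$, twisted by powers of $L_0$ and with weights raised by at most $r(a-1)m_0$.
Thus, $K(F)_j$ is exact for $j>j_0+rm$, and in particular for $j>(r+1)m$.
The last assertion holds because $\bigoplus_jI_j$ is finite over $\bigoplus_jI_m^j$.
\end{proof}

The next construction is a deformation to the normal cone, twisted by a $\mathbb{Q}$-divisor in the manner of \cite{Demazure}.

\begin{lemma}\label{lem:cone}
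There exist a quasi-projective variety $T$ of dimension $2r+2$, effective Cartier divisors $D,D_1,\dots,D_r$ on $T$, and a morphism $\rho\colon D\to Y$ with the following properties.
\begin{enumerate}
\item $D\cap D_1\cap\dots\cap D_r$ is proper over $k$.
\item For $\cK:=\cO_{D_1}\Lotimes\cdots\Lotimes\cO_{D_r}$, the natural morphism $\cO_Y\to\mathbf{R}\rho_*(\cK|_D)$ is an isomorphism.
\item If the filtration is valuative, then $T$ is normal.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $m$, $L$, and $F_i$ from Lemma~\ref{lem:koszul}.
Let $U$ be the blow-up of $\mathbb{A}^{r+2}$ at the origin, with exceptional divisor $H\cong\PP^{r+1}$.
Let $\Pi\subseteq U$ be the strict transform of a coordinate hyperplane.
For $j\geq0$, set
\[
\cN_j:=\cO_U\Bigl(jH+\bigl\lfloor j\bigl(1-\tfrac1m\bigr)\bigr\rfloor\Pi\Bigr)\subseteq k(U).
\]
Since $H$ and $\Pi$ restrict to classes of degree $-1$ and $1$ on $H$, we have
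\begin{equation}\label{eq:N}
\begin{gathered}
\cN_i\cN_j\subseteq\cN_{i+j},\qquad \cN_j\cN_m=\cN_{j+m},\\
\cN_j\subseteq\cN_{j+1}(-H),\qquad \cN_j|_H\cong\cO_H(-\lceil j/m\rceil).
\end{gathered}
\end{equation}
Define
\[
\cS:=\sum_{j\geq0}I_j\boxtimes\cN_j\subseteq k(V\times U),
\qquad
T:=\Spec_{V\times U}(\cS).
\]
By Lemma~\ref{lem:koszul} and \eqref{eq:N}, $\cS$ is an algebra of finite type.
Hence, $T$ is a quasi-projective variety birational to $V\times U$.
Let $D\subseteq T$ be the pullback of $H$.

We compute $\cO_D$.
Since external products are taken over a field,
\[
\Bigl(\sum_{i\leq j}I_i\boxtimes\cN_i\Bigr)\cap(I_{j+1}\boxtimes\cN_{j+1})=I_{j+1}\boxtimes\cN_j.
\]
Therefore, there is an exact sequence
\[
\bigoplus_{j\geq0}I_{j+1}\boxtimes\cN_j\to\bigoplus_{j\geq0}I_j\boxtimes\cN_j\to\cS\to0.
\]
The second map is a homomorphism of algebras.
The first is the difference of the inclusions into $I_j\boxtimes\cN_j$ and into $I_{j+1}\boxtimes\cN_{j+1}$.
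By \eqref{eq:N}, the latter inclusion restricts to zero on $V\times H$.
It follows that
\begin{equation}\label{eq:D}
D\cong\Spec_{Y\times H}\Bigl(\bigoplus_{j\geq0}G_j\boxtimes\cN_j|_H\Bigr).
\end{equation}
Let $\rho\colon D\to Y$ be the projection.

The inclusion $I_m\boxtimes\cN_m\subseteq\cS$ turns $F_i$ into a nonzero section of the pullback of $L\boxtimes\cN_m^{-1}$ to $T$.
Let $D_i$ be its divisor of zeros.
Then $\cK$ is the Koszul complex of these sections.
By \eqref{eq:D} and the equality $\cN_j\cN_m=\cN_{j+m}$, the pushforward of $\cK|_D$ to $Y\times H$ is
\begin{equation}\label{eq:weights}
\bigoplus_{j\geq0}K(F)_j\boxtimes\cO_H(-\lceil j/m\rceil).
\end{equation}
The summands with $j>(r+1)m$ are exact.
In particular, the zeroth cohomology sheaf of \eqref{eq:weights} is coherent.
So $D\cap D_1\cap\dots\cap D_r$ is finite over $Y\times H$, which proves (1).
For $1\leq j\leq(r+1)m$, the sheaf $\cO_H(-\lceil j/m\rceil)$ is cohomologically trivial on $H\cong\PP^{r+1}$.
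Thus, only the summand $\cO_Y\boxtimes\cO_H$ with $j=0$ survives pushforward to $Y$.
This proves (2).

We turn to (3).
The variety $U$ is toric, and $H$ and $\Pi$ are invariant divisors.
Fix an affine open $\Spec(A)\subseteq V$ and an invariant affine open $U'\subseteq U$.
Let $\nu$ range over the given valuations with center in $\Spec(A)$.
Let $\Gamma$ range over those of $H$ and $\Pi$ which meet $U'$.
Put $\theta_H=1$ and $\theta_\Pi=1-1/m$, and note that both are positive.

The sections of $\cS$ over $\Spec(A)\times U'$ form a subring of the normal ring
\[
A':=A\otimes\cO(U'\setminus(H\cup\Pi)),
\]
and this subring is graded by characters $\chi$ of the torus.
A character occurring in $A'$ is a section of $\cN_j$ if, and only if, $j\theta_\Gamma+\ord_\Gamma(\chi)\geq0$ for all $\Gamma$.
Let $j(\chi)\geq0$ be the least such $j$.
For $g\in A$, the element $g\chi$ lies in $\cS$ if, and only if, $g\in I_{j(\chi)}$.
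Each $\nu(g)$ with $g\neq0$ is a nonnegative integer.
Hence, this condition is equivalent to
\[
\theta_\Gamma\,\nu(g)+\ord_\Gamma(\chi)\geq0\qquad\text{for all }\nu\text{ and }\Gamma.
\]
For fixed $\nu$ and $\Gamma$, the function
\[
\sum_\chi g_\chi\chi\longmapsto\min_\chi\bigl(\theta_\Gamma\,\nu(g_\chi)+\ord_\Gamma(\chi)\bigr)
\]
is a valuation.
So the subring in question is the intersection of $A'$ with finitely many valuation rings, and it is normal.
\end{proof}

\begin{proposition}\label{prop:filtration}
There exist a projective variety $Y'$ of dimension $3r+3$ and an embedding $\Perf(Y)\to\Perf(Y')$.
If the filtration is valuative, then $Y'$ can be chosen normal.
\end{proposition}

\begin{proof}
Take $T$, $D$, $D_i$, and $\rho$ from Lemma~\ref{lem:cone}.
We construct varieties $T_0,\dots,T_r$, flat morphisms $q_i\colon T_i\to T$, and functors $\Phi_i\colon\Perf(Y)\to\Perf(T_i)$.
Applying Lemma~\ref{lem:blowup} to $D\subseteq T$ gives $T_0$ and an embedding $\Theta_0$.
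Set $\Phi_0=\Theta_0\rho^*$.
For $i\geq1$, applying the same lemma to the Cartier divisor $D_i':=q_{i-1}^{-1}(D_i)\subseteq T_{i-1}$ gives $T_i$ and $\Theta_i$.
Set
\[
\Phi_i(P)=\Theta_i\bigl(\Phi_{i-1}(P)|_{D_i'}\bigr).
\]

Let $P,P'\in\Perf(Y)$ and $M\in\Perf(T)$.
Lemma~\ref{lem:blowup}(2) and adjunction give isomorphisms, natural in $M$,
\begin{align*}
\RHom(\Phi_0P,\Phi_0P'\Lotimes q_0^*M)&\cong\RHom_D(\rho^*P,\rho^*P'\Lotimes M|_D),\\
\RHom(\Phi_iP,\Phi_iP'\Lotimes q_i^*M)&\cong\RHom\bigl(\Phi_{i-1}P,\Phi_{i-1}P'\Lotimes q_{i-1}^*(M\Lotimes\cO_{D_i})\bigr).
\end{align*}
For $M=\cO_T$, the second identifies the map on morphisms from stage $i-1$ to stage $i$ with the map induced by $\cO_T\to\cO_{D_i}$.
Composing these isomorphisms and using the projection formula, we obtain
\[
\RHom(\Phi_rP,\Phi_rP')\cong\RHom_Y\bigl(P,P'\Lotimes\mathbf{R}\rho_*(\cK|_D)\bigr).
\]
Under this identification, the action of $\Phi_r$ on morphisms is induced by $\cO_Y\to\mathbf{R}\rho_*(\cK|_D)$.
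By Lemma~\ref{lem:cone}(2), $\Phi_r$ is an embedding.

Each exceptional divisor is proper over its center.
By induction, all objects $\Phi_i(P)$ are supported on a closed subset of $T_i$ which is proper over $D\cap D_1\cap\dots\cap D_i$.
By Lemma~\ref{lem:cone}(1), the objects $\Phi_r(P)$ have support proper over $k$.
Choose an open immersion of $T_r$ into a projective variety $Y'$.
Pushforward along it is fully faithful, and it takes perfect complexes with proper support to perfect complexes.
This gives the embedding, and
\[
\dim Y'=(2r+2)+(r+1)=3r+3.
\]
If the filtration is valuative, then $T_r$ is normal by Lemmas~\ref{lem:cone}(3) and~\ref{lem:blowup}(1).
In that case, replace $Y'$ by its normalization.
\end{proof}

\begin{lemma}\label{lem:bertini}
Let $Y$ be a projective scheme of dimension $d\geq0$, and let $c\geq1$.
Then $Y$ is a closed subscheme of a projective variety $V$ of dimension $d+c$, which can be chosen normal if $c\geq2$.
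\end{lemma}

\begin{proof}
Embed $Y$ in $\PP^M$ with $M>d+c$.
For $l\gg0$, the hypersurfaces of degree $l$ containing $Y$ define an immersion of $\PP^M\setminus Y$.
Let $V$ be the intersection of $M-d-c$ general such hypersurfaces.
By Bertini's theorems, $V\setminus Y$ is smooth and irreducible of dimension $d+c$.
Every component of $V$ has dimension at least $d+c$, so none lies in $Y$.
Thus, $V$ is an irreducible complete intersection whose singular locus has codimension at least $c$.
Serre's criteria show that $V$ is reduced, and that it is normal if $c\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
By Lemma~\ref{lem:bertini}, $Y$ lies in a projective variety of dimension $d+1$.
The powers of its ideal form a filtration.
Proposition~\ref{prop:filtration} gives an embedding $\Perf(Y)\to\Perf(Y_1)$, where $Y_1$ is a projective variety of dimension $3d+6$.

By Lemma~\ref{lem:bertini} again, $Y_1$ lies in a normal projective variety $V$ of dimension $3d+8$.
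Let $\pi\colon\widetilde{V}\to V$ be the normalized blow-up along $Y_1$.
Write $W=\sum_iw_iW_i$ for the Cartier divisor $\pi^{-1}(Y_1)$, and let $w$ be a common multiple of the $w_i$.
Set
\[
I_j:=\pi_*\cO_{\widetilde{V}}\bigl(-\lceil jW/w\rceil\bigr).
\]
These are the ideals defined by the integer-valued valuations $(w/w_i)\ord_{W_i}$.
Since $-W$ is $\pi$-ample, $\bigoplus_jI_{jw}$ is an algebra of finite type.
For the same reason, $\bigoplus_jI_{jw+a}$ is a finite module over it for $0\leq a<w$.
Hence, the $I_j$ form a valuative filtration.

The ideal $I_1$ consists of the functions vanishing on $\pi(W)$.
As $Y_1$ is reduced, this is the ideal of $Y_1$.
By Proposition~\ref{prop:filtration}, $\Perf(Y_1)$ embeds into $\Perf(Y')$ for a normal projective variety $Y'$ of dimension $3(3d+8)+3=9d+27$.
Composing the two embeddings proves the theorem.
\end{proof}

\begin{thebibliography}{DLM25}

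\bibitem[Bei78]{Beilinson}
A.~A. Beilinson.
Coherent sheaves on $\PP^n$ and problems of linear algebra.
\emph{Funct. Anal. Appl.}, 12(3):214--216, 1978.

\bibitem[Bon89]{Bondal}
A.~I. Bondal.
Representations of associative algebras and coherent sheaves.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 53(1):25--44, 1989.

\bibitem[BR17]{BR}
P.~Belmans and T.~Raedschelders.
Embeddings of algebras in derived categories of surfaces.
\emph{Proc. Amer. Math. Soc.}, 145, 2017. arXiv:1501.04197.

\bibitem[CPS96]{CPS}
E.~Cline, B.~Parshall, and L.~Scott.
Stratifying endomorphism algebras.
\emph{Mem. Amer. Math. Soc.}, 124(591), 1996.

\bibitem[Dem88]{Demazure}
M.~Demazure.
Anneaux gradu\'es normaux.
In \emph{Introduction \`a la th\'eorie des singularit\'es, II}, pages 35--68. Hermann, Paris, 1988.

\bibitem[DLM25]{DLM}
U.~Dutta, P.~Lank, and K.~Manali Rahul.
Integral transforms on singularity categories for Noetherian schemes.
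arXiv:2501.13834, 2025.

\bibitem[Fer03]{Ferrand}
D.~Ferrand.
Conducteur, descente et pincement.
\emph{Bull. Soc. Math. France}, 131(4):553--585, 2003.

\bibitem[Kel94]{Keller}
B.~Keller.
Deriving DG categories.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 27(1):63--102, 1994.

\bibitem[KL15]{KL}
A.~Kuznetsov and V.~A. Lunts.
Categorical resolutions of irrational singularities.
\emph{Int. Math. Res. Not.}, (13):4536--4625, 2015.

\bibitem[Lan26a]{Lank:dim}
P.~Lank.
Krull dimension is a Fourier--Mukai invariant.
arXiv:2611.41136, 2026.

\bibitem[Lan26b]{Lank:lci}
P.~Lank.
Local complete intersections are derived invariant.
arXiv:2612.01393, 2026.

\bibitem[Ola21]{Olander}
N.~Olander.
Fully faithful functors and dimension.
arXiv:2110.09256, 2021.

\bibitem[Orl92]{Orlov:bundles}
D.~Orlov.
Projective bundles, monoidal transformations, and derived categories of coherent sheaves.
\emph{Izv. Ross. Akad. Nauk Ser. Mat.}, 56(4):852--862, 1992.

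\bibitem[Orl16]{Orlov:gluing}
D.~Orlov.
Smooth and proper noncommutative schemes and gluing of DG categories.
\emph{Adv. Math.}, 302:59--105, 2016.

\bibitem[Orl20]{Orlov:dg}
D.~Orlov.
Finite-dimensional differential graded algebras and their geometric realizations.
\emph{Adv. Math.}, 366, 2020. arXiv:1907.08162.

\bibitem[Pen24]{Peng}
F.~Peng.
Equivalences of derived categories of sheaves on tame stacks.
arXiv:2405.19676, 2024.

\bibitem[Tho93]{Thomason}
R.~W. Thomason.
Les $K$-groupes d'un sch\'ema \'eclat\'e et une formule d'intersection exc\'edentaire.
\emph{Invent. Math.}, 112(1):195--215, 1993.

\bibitem[To\"e07]{Toen}
B.~To\"en.
The homotopy theory of dg-categories and derived Morita theory.
\emph{Invent. Math.}, 167(3):615--667, 2007.

\end{thebibliography}

\end{document}
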